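\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\oi}[1]{\left]#1\right[}
\newcommand{\norma}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\title{Convergence to equilibrium in general 1D Initial Boundary Value Problems for scalar balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

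\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a hyperbolic counterpart of the convergence theorem of Zelenyak and Matano. On a bounded interval, consider a scalar balance law whose flux and source depend on the space variable and on the unknown, with no convexity or monotonicity assumption. For a generic flux and almost every source, each bounded entropy solution with piecewise smooth initial datum converges in $\Lp1$ to a single stationary solution. The same holds for data of bounded variation, unless the datum passes through a repelling node of the characteristic field with H\"older regularity not exceeding the ratio of the eigenvalues there. This exception is genuine: every such node generates time periodic solutions of all periods. The proof expresses the sign of the flux at a point as an alternating sum of non increasing zero numbers, taken with respect to suitable stationary shocks.

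\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35L65, 35L04, 35B40, 35L67}
\end{abstract}

\section{Introduction}

We study the large time behaviour of the Initial Boundary Value Problem (IBVP)
\begin{equation}\label{eq:ibvp}
\left\{
\begin{array}{l@{\qquad}l}
\partial_t u+\partial_x\big[f(x,u)\big]=g(x,u), & t>0,\ x\in\oi{a,b},\\
u(0,x)=u_o(x), & x\in\oi{a,b},\\
u(t,a)=u_a(t),\quad u(t,b)=u_b(t), & t>0,
\end{array}
\right.
\end{equation}
where the boundary conditions are those of Bardos, le Roux and N\'ed\'elec~\cite{BLN}. Our aim is to decide, for general $f$ and $g$, whether bounded solutions converge to a stationary state.

On bounded time intervals the problem is well understood. Rossi~\cite{Rossi} proved its well-posedness for data of bounded variation, and its stability with respect to $f$ and $g$; see also~\cite{ColomboRossi}. The constants in these estimates grow exponentially in time, so they carry no information as $t\to+\infty$. If a viscosity term is added to~\eqref{eq:ibvp} and the boundary data are constant, the answer is classical: by the theorem of Zelenyak~\cite{Zelenyak} and Matano~\cite{Matano78}, every bounded solution converges to a single equilibrium. The proofs rely on a Lyapunov functional or on unique continuation, and both degenerate with the viscosity.

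Without viscosity, the convergence results known to us require a special structure. The closest are due to Mascia and Terracina~\cite{MasciaTerracina}, who treat~\eqref{eq:ibvp} for a convex flux and no dependence on $x$, and to Martin and Vovelle~\cite{MartinVovelle}, who treat a conservation law under structural hypotheses on the flux. Convex equations depending on $x$ are studied, on the line or on the circle, in~\cite{AmadoriSerre,Dafermos,EhrtHarterich,Liu}. For convex equations on the circle that do not depend on $x$, theorems of Poincar\'e--Bendixson type are in~\cite{FanHale,Lyberopoulos}. Duch\^ene and Rodrigues~\cite{DucheneRodrigues} classify the non degenerate travelling waves according to their local stability, and show the role played by characteristic points. On the negative side, Lasota~\cite{Lasota} discovered that a semilinear transport equation whose speed vanishes at a point can be chaotic; for H\"older spaces see~\cite{DawidowiczPoskrobko}.

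Here we assume no convexity of $f$, no sign of $\partial_u g$, and no smallness of the data. For generic equations, we show that there is exactly one obstruction to convergence, and that it can be read off the planar vector field of the characteristics. It is a repelling node, where Lasota's mechanism operates, even for Burgers' flux with a linear source. If there is no such node, all bounded solutions with $\BV$ data converge. If there are nodes, the same is true for all piecewise smooth data, and we find the regularity threshold.

The main tool is Sturm's principle~\cite{Matano82}: the number of sign changes of the difference of two solutions does not increase. In the parabolic theory one also uses that this number drops at each multiple zero. This is false for~\eqref{eq:ibvp}, and we replace it by an identity. Fix a point $x_0$ and a level $c$. Each root of $f(x_0,\cdot)=c$ is continued upstream as a stationary solution, which jumps at the folds of $f$ like the singular orbits in the theory of relaxation oscillations. Joining consecutive roots by standing shocks gives stationary solutions $W_0,\dots,W_m$. If $Z_j(t)$ counts the sign changes of $u(t)-W_j$, then, with alternating signs $\varepsilon_j$,
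\[
\sgn\big(f(x_0,u(t,x_0))-c\big)=\sum_{j=0}^m\varepsilon_j\,Z_j(t).
\]
The right hand side is eventually constant, so the flux converges. The same numbers $Z_j$ provide the compactness of the trajectory, in place of a bound on the total variation uniform in time.

Section~\ref{sec:MR} lists the assumptions and states the results. In Section~\ref{sec:comp} we construct the $W_j$ and derive the convergence of the flux and the compactness. The main results are proved in Section~\ref{sec:proofs}.

\section{Main Results}\label{sec:MR}

Let $f,g\in\Ck\infty(\R^2;\R)$ and $S=[a,b]\times\R$. The characteristics of~\eqref{eq:ibvp} are the orbits of the vector field
\[
V=(\partial_u f,\,h),\qquad\text{where } h=g-\partial_x f .
\]
Note that $\operatorname{div}V=\partial_u g$. A point $(x,u)$ is \emph{sonic} if $\partial_u f=0$ there. A sonic point is a \emph{fold} if $\partial^2_{uu}f\neq0$, and is \emph{degenerate} otherwise. A \emph{rest point} is a zero of $V$. It is a \emph{repelling node} if the eigenvalues of $DV$ satisfy $0<\lambda_1<\lambda_2$, and we then call $\rho=\lambda_2/\lambda_1$ its \emph{exponent}.

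At non sonic points, set $\mathcal{D}g=\partial_x g+h\,\partial_u g/\partial_u f$. We say that $x\in\oi{a,b}$ is \emph{resonant} if there are $p\ne q$ with $f(x,p)=f(x,q)$ and $\partial_u f(x,p)\neq0$ such that
\begin{align}
\label{eq:R1}
\text{either}\quad&\partial_u f(x,q)=0,\quad g(x,p)=\partial_x f(x,q),\\
\label{eq:R2}
\text{or}\quad&\partial_u f(x,q)\neq0,\quad g(x,p)=g(x,q),\quad \mathcal{D}g(x,p)=\mathcal{D}g(x,q).
\end{align}
These relations hold along a standing shock that can be displaced without changing its incoming states. Our assumptions on the equation are the following, \textbf{(g)} and \textbf{(g$'$)} being alternative.
\begin{itemize}[leftmargin=3em]
\item[\textbf{(f)}] Each bounded subset of $S$ contains finitely many degenerate points. For each $x\in[a,b]$, the critical points of $f(x,\cdot)$ are isolated.
\item[\textbf{(g)}] Each rest point in $S$ is a fold at which $DV$ has two distinct non zero eigenvalues. No repelling node lies on $x=a$ or $x=b$. The resonant $x$ form a null set.
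\item[\textbf{(g$'$)}] $\partial_u g\le0$ in $S$, and each rest point in $S$ is a fold.
\end{itemize}
Condition \textbf{(f)} holds for a generic flux, by Thom's transversality theorem. It holds in particular if $\partial^2_{uu}f>0$, or if $f$ is the product of a positive function of $x$ and a Morse function of $u$. Condition \textbf{(g)} is generic by Proposition~\ref{prop:generic} below. Condition \textbf{(g$'$)} is meant to include conservation laws. On the data we require:
\begin{itemize}[leftmargin=3em]
\item[\textbf{(D)}] $u_o\in\BV(\oi{a,b})$, and $u_a,u_b$ have finite total variation on $\oi{0,+\infty}$. Their limits at $+\infty$ are denoted by $u_a^\infty$, $u_b^\infty$.
\item[\textbf{(N)}] For each repelling node $(x_*,u_*)\in S$ and each of the two sides of $x_*$, either the limit of $u_o$ at $x_*$ from that side differs from $u_*$, or, on that side, $u_o$ is of class $\Ck s$ up to $x_*$ for some $s$ larger than the exponent of the node.
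\end{itemize}
Here $\Ck s$ is the H\"older class. Piecewise $\Ck\infty$ data always satisfy \textbf{(N)}.

To write the boundary conditions we use the Godunov flux
\[
G_x(l,r)=\min_{[l,r]}f(x,\cdot)\ \text{ if } l\le r,\qquad
G_x(l,r)=\max_{[r,l]}f(x,\cdot)\ \text{ if } l\ge r .
\]
A standing jump at $x$, with left state $l$ and right state $r$, satisfies the entropy condition if and only if $f(x,l)=f(x,r)=G_x(l,r)$. We then call it \emph{admissible}.

\begin{definition}\label{def:sol}
A \emph{solution} on $\oi{\alpha,\beta}$ with bounded boundary data $u_\alpha,u_\beta$ is a map $u\in\Ck0([0,+\infty[;\Lp1)$, of class $\Lp\infty\cap\BV$ on bounded time intervals, which satisfies Kru\v zkov's entropy inequalities and, for a.e.~$t$,
\[
f\big(\alpha,u(t,\alpha^+)\big)=G_\alpha\big(u_\alpha(t),u(t,\alpha^+)\big),\qquad
f\big(\beta,u(t,\beta^-)\big)=G_\beta\big(u(t,\beta^-),u_\beta(t)\big).
\]
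\end{definition}

These are the BLN--solutions of~\cite[Definition~2.2 and Remark~2.3]{Rossi}. They coincide with those MV--solutions~\cite[Definition~2.1]{Rossi} that are of class $\BV$. The MV formulation needs no traces and is closed under bounded $\Lp1$ convergence. By a \emph{stationary solution} we mean a time independent MV--solution.

\begin{theorem}\label{thm:main}
Let \textbf{\upshape(f)} and \textbf{\upshape(D)} hold, and let $u$ be a solution to~\eqref{eq:ibvp} which is bounded on $\oi{0,+\infty}\times\oi{a,b}$. Assume one of the following:
\begin{enumerate}[label={\upshape(\roman*)}]
\item \textbf{\upshape(g)} and \textbf{\upshape(N)} hold;
\item \textbf{\upshape(g$'$)} holds and $u_a-u_a^\infty,\ u_b-u_b^\infty\in\Lp1(\oi{0,+\infty})$.
\end{enumerate}
Then there is a stationary solution $U$, with boundary data $u_a^\infty$ and $u_b^\infty$, such that
\[
\lim_{t\to+\infty}\norma{u(t)-U}_{\Lp1(\oi{a,b})}=0 .
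\]
\end{theorem}

As in the parabolic case, boundedness is a hypothesis. It holds for all data if, for instance, $u\,h(x,u)\le0$ for large $|u|$, since large constants are then sub- and supersolutions.

\begin{proposition}\label{prop:generic}
Let $f$ satisfy \textbf{\upshape(f)} and let $g\in\Ck\infty(\R^2;\R)$ be arbitrary. For a.e.~$\mu\in\R^3$, the source $g_\mu=g+\mu_0+\mu_1x+\mu_2u$ satisfies \textbf{\upshape(g)}.
\end{proposition}

The next result shows that \textbf{(N)} is sharp.

\begin{theorem}\label{thm:node}
Let the fold $(x_*,u_*)$ be a repelling node with exponent $\rho$. For all small $\delta>0$ there are constant boundary data on $\oi{x_*-\delta,x_*+\delta}$ with the following property. To each $\theta\in\Ck1(\R)$ with $|\theta|,|\theta'|\le1$ corresponds a bounded $\Ck1$ solution $u_\theta$, defined for all $t\in\R$. The map $\theta\mapsto u_\theta$ is injective and commutes with time translations. In particular, for every $T>0$ there are solutions with minimal period $T$. If $\rho$ is not an integer, they can be taken of class $\Ck\rho$ in $x$.
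\end{theorem}

Assumptions \textbf{(f)} and \textbf{(g)} pass to subintervals when there is no repelling node. The two theorems thus give the following criterion.

\begin{corollary}
Under \textbf{\upshape(f)} and \textbf{\upshape(g)}, the following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item on every subinterval of $\oi{a,b}$, every bounded solution with $\BV$ data converges in $\Lp1$ to a stationary solution;
\item $V$ has no repelling node in $S$.
\end{enumerate}
\end{corollary}

\begin{remark}\rm We comment on the assumptions.
\begin{itemize}
\item For $\rho>1$, the equation $\partial_tu+\partial_x(u^2/2)=(1+\rho)u-\rho x$ satisfies \textbf{(f)} and \textbf{(g)} on any interval containing $0$ in its interior. The origin is a repelling node with exponent $\rho$. If $\rho$ is not an integer, bounded solutions with $\Ck s$ initial datum converge when $s>\rho$, and need not converge when $s=\rho$.
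\item Some assumption on the rest points is needed even for smooth data. Near the origin, use the coordinates $(\xi,\zeta)$ given by $x=\xi+\zeta$, $u=\xi^3+\zeta$, and let $f=u^2/2$, $g=3\xi^5+\zeta$. Then $V$ reads $\dot\xi=\xi^3$, $\dot\zeta=\zeta$. As in the proof of Theorem~\ref{thm:node}, the curves $\zeta=e^{-1/(2\xi^2)}\sin\big(t+1/(2\xi^2)\big)$ are the graphs of a time periodic $\Ck\infty$ solution.
\item Condition~\eqref{eq:R2} enters only in the last step of the proof. If it is removed from the definition of resonance, it remains true that $f(\cdot,u(t))$ converges, that the trajectory is relatively compact in $\Lp1$, and that all its limit points are stationary.
\item We do not treat data that are merely bounded, nor $f$ and $g$ depending on time.
\end{itemize}
\end{remark}

\section{Comparison with stationary solutions}\label{sec:comp}

We recall two facts. First, let $\partial_uf$, $\partial^2_{xu}f$ and $\partial_ug$ be bounded, and let the data be of class $\BV$. Then the IBVP has a unique solution, $u(t)\in\BV$ for every $t$, and $u$ is the $\Lp1$ limit of the Lax--Friedrichs scheme with operator splitting~\cite[Theorem~2.4 and Lemma~3.6]{Rossi}. This applies to our bounded solutions after a cut-off of $f$ and $g$ for large $|u|$.

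Second, let $u,\tilde u$ be solutions on $\oi{\alpha,\beta}$. If $|\partial_uf|\le L$ and $\partial_ug\le\kappa$, with $\kappa\geq 0$, on an interval containing the values of the solutions and of the data, then
\begin{equation}\label{eq:L1}
\norma{u(t)-\tilde u(t)}_{\Lp1}\le e^{\kappa t}\Big(\norma{u(0)-\tilde u(0)}_{\Lp1}+L\int_0^t\big(|u_\alpha-\tilde u_\alpha|+|u_\beta-\tilde u_\beta|\big)\dd s\Big),
\end{equation}
see~\cite[Proposition~3.7]{Rossi}. Bounded boundary data suffice here. Indeed, \eqref{eq:L1} follows from Kru\v zkov's inequality for $|u-\tilde u|$ once the boundary terms are estimated. If the traces at $\alpha$ are $p>\tilde p$, the monotonicity of $G_\alpha$ gives
\[
f(\alpha,p)-f(\alpha,\tilde p)=G_\alpha(u_\alpha,p)-G_\alpha(\tilde u_\alpha,\tilde p)\le G_\alpha(u_\alpha,\tilde p)-G_\alpha(\tilde u_\alpha,\tilde p)\le L\,|u_\alpha-\tilde u_\alpha|,
\]
and the other cases are symmetric.

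\subsection{Sign changes}

Let $d$ be a bounded function on an interval. We denote by $Z(d)$ the supremum of the $n$ for which there are $n+1$ ordered, disjoint, bounded subintervals on which the integrals of $d$ are non zero and alternate in sign, with $Z(0)=0$. Then $Z$ is lower semicontinuous in $\Lp1$, and does not increase when $d$ is replaced by its averages on a grid. For $d\in\BV$, it is the number of sign changes of $d$ along its continuity points. So, if $Z(d)\le n$, the interval splits into at most $n+1$ subintervals on each of which $d\ge0$ a.e.~or $d\le0$ a.e.

For $\sigma,\sigma'\in\{-1,1\}$, we write $Z(\sigma,d,\sigma')$ when $d$ is extended by $\sigma$ to the left and by $\sigma'$ to the right of its interval. Thus $Z(d)\le Z(\sigma,d,\sigma')\le Z(d)+2$. The following form of Sturm's principle rests on the classical variation diminishing property of bidiagonal matrices.

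\begin{lemma}\label{lem:sturm}
Let $u,w$ be solutions on $\oi{\alpha,\beta}$ with $u(0),w(0)\in\BV$. Assume $\sigma(u_\alpha-w_\alpha)\ge0$ and $\sigma'(u_\beta-w_\beta)\ge0$ a.e.~in $\oi{0,T}$. Then
\[
Z\big(\sigma,u(t)-w(t),\sigma'\big)\le Z\big(\sigma,u(0)-w(0),\sigma'\big)\qquad\text{for all } t\in[0,T].
\]
\end{lemma}

\begin{proof}
Cut off $f$ and $g$ for large $|u|$. Mollifying the boundary data preserves the sign conditions. By~\eqref{eq:L1} and lower semicontinuity, we may therefore assume that these data are of class $\BV$.

Approximate both solutions by the Lax--Friedrichs scheme with $J$ cells, viscosity coefficient $L\ge\max\{1,\norma{\partial_uf}_{\Lp\infty}\}$ and mesh ratio $\lambda=\Delta t/\Delta x\le1/(4L)$. Let $d_1,\dots,d_J$ be the differences of the cell values at some time step, and $d_0,d_{J+1}$ those of the averaged boundary data. The two numerical fluxes at $x_{j+1/2}$ differ by $A_jd_j-B_jd_{j+1}$, with $A_j,B_j\in[0,L]$. So the convective step replaces $d_j$ by
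\[
\lambda A_{j-1}d_{j-1}+(1-\lambda A_j-\lambda B_{j-1})\,d_j+\lambda B_jd_{j+1},\qquad j=1,\dots,J .
\]
Let $R>0$ bound the differences of the boundary data. Then $d_0$ and $d_{J+1}$ are multiples of $R\sigma$ and $R\sigma'$ by factors in $[0,1]$. Hence the step acts on the vector $(R\sigma,d_1,\dots,d_J,R\sigma')$ as a tridiagonal matrix whose first and last rows are those of the identity. Its diagonal entries are at least $1/2$, and the others lie in $[0,1/4]$.

By induction, the pivots in the Gaussian elimination are at least $\frac12-\frac{1/16}{1/4}=\frac14$. The matrix is therefore the product of two bidiagonal matrices with non negative entries. Such a matrix does not increase the number of sign changes of a vector: its action amounts to inserting non negative combinations of neighbouring entries between them, and then deleting the old entries.

The source step multiplies each $d_j$ by a factor not smaller than $1-\Delta t\norma{\partial_ug}_{\Lp\infty}$, which is positive for small $\Delta t$. This proves the inequality for the scheme. Lower semicontinuity gives it for a.e.~$t$ in the limit, and then for all $t$.
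\end{proof}

\subsection{Orbits issuing from a repelling node}\label{sec:node}

Let the fold $(x_*,u_*)$ be a repelling node, and translate it to the origin. Since $\partial^2_{uu}f\ne0$, the vector $(0,1)$ is not an eigenvector of $DV$. So the eigenvectors are $(1,m_1)$ and $(1,m_2)$, and at the origin
\begin{equation}\label{eq:eig}
\lambda_i=\partial^2_{xu}f+m_i\,\partial^2_{uu}f,\qquad \lambda_1+\lambda_2=\partial^2_{xu}f+\partial_uh .
\end{equation}
By Hartman's theorem~\cite{Hartman}, a local $\Ck1$ diffeomorphism $H\colon(\xi,\zeta)\mapsto(x,u)$ conjugates the flow of $(\lambda_1\xi,\lambda_2\zeta)$ to that of $V$. We normalise it so that the columns of $DH(0)$ are $(1,m_1)$ and $(1,m_2)$. If $\rho$ is not an integer there are no resonances between the eigenvalues, and $H$ can be taken of class $\Ck\infty$ by Sternberg's theorem~\cite{Sternberg}.

A non constant orbit \emph{issues} from the node if it tends to it as $t\to-\infty$. Near the node, such an orbit is the graph of a function $W$ defined on one side of $0$. It is $\Ck1$ up to $0$, with $W'(0)=m_i$ for some $i$. Moreover,
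\begin{equation}\label{eq:cone}
V(x,v)=\lambda_i\,x\,(1,m_i)+o(x)\qquad\text{whenever } v=m_ix+o(x).
\end{equation}

Let $\Gamma$ be the graph of $u_o$, completed by vertical segments at the jumps. It is a curve of finite length.

\begin{lemma}\label{lem:node}
Let \textbf{\upshape(N)} hold. With at most one exception on each side, an orbit issuing from the node does not meet $\Gamma$ for large negative times.
\end{lemma}

\begin{proof}
Consider the side $x>0$, the other being symmetric. If $u_o(0^+)\neq0$ there is nothing to prove. Otherwise $u_o\in\Ck s$ up to $0$, and we may assume that $s>\rho>1$ is not an integer. Set
\[
r(x)=h(x,u_o(x))-\partial_uf(x,u_o(x))\,u_o'(x).
\]
Let $\pi$ be the Taylor polynomial of $u_o$ of degree $\lfloor s\rfloor$. We have $u_o-\pi=O(x^s)$, $u_o'-\pi'=O(x^{s-1})$ and $\partial_uf(x,\pi(x))=O(x)$. Hence $r$ differs by $O(x^s)$ from the smooth function obtained by replacing $u_o$ with $\pi$. It follows that either $r$ has a strict constant sign for small $x>0$, or $r=O(x^s)$.

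Suppose that an orbit $W$ meets $u_o$ at points $x_n\downarrow0$. Then $u_o'(0)=W'(0)=m_i$. Since $W'=h/\partial_uf$, the difference $d=u_o-W$ satisfies
\[
d'=k(x)\,d-\frac{r(x)}{\partial_uf(x,u_o(x))},
\]
where $k(x)$ is a value of $\partial_u(h/\partial_uf)(x,\cdot)$ between $W(x)$ and $u_o(x)$. By~\eqref{eq:eig} and~\eqref{eq:cone},
\[
\partial_uf(x,u_o(x))=(\lambda_i+o(1))\,x,\qquad
k(x)=\frac{\partial_uh-m_i\,\partial^2_{uu}f+o(1)}{\lambda_i\,x}=\Big(\frac{\lambda_{3-i}}{\lambda_i}+o(1)\Big)\frac1x .
\]
If $r$ has a strict sign, $d'$ has the same strict sign at all small zeros of $d$, which is impossible. So $r=O(x^s)$. Fix $\gamma\in\oi{\rho,s}$, so that $k\le\gamma/x$ near $0$. Integrating from $x_n$ and letting $n\to\infty$, we find
\[
|d(x)|\le C\int_0^x(x/y)^\gamma\,y^{s-1}\dd y=O(x^s).
\]
If two different orbits met $u_o$ in this way, their difference $e$ would be $O(x^s)$. But $e$ does not vanish and solves $e'=\tilde k\,e$ with $\tilde k\le\gamma/x$, as above. Hence $|e(x)|\ge c\,x^\gamma$ for small $x$ and some $c>0$, a contradiction.
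\end{proof}

\subsection{Upstream branches}

In the rest of this section the assumptions of Theorem~\ref{thm:main} are in force. Fix $M$ strictly larger than the $\Lp\infty$ norms of $u$, $u_a$ and $u_b$, and set
\[
Q=\oi{a,b}\times\oi{-M,M},\qquad P^\pm=\{(x,v)\in Q\colon\pm\partial_uf(x,v)>0\}.
\]
Under \textbf{(g)}, bounded subsets of $S$ contain finitely many rest points, and we choose $M$ so that none of them lies on $|v|=M$. Under \textbf{(g$'$)} there are no repelling nodes, because $\operatorname{div}V\le0$.

\begin{definition}\label{def:branch}
A \emph{left branch} at $(x_0,v)\in P^+$ consists of $\alpha\in[a,x_0[$, a boundary value $k\in[-M,M]$, and a $\BV$ function $W\colon\oi{\alpha,x_0}\to[-M,M]$, smooth outside a finite set, with these properties.
\begin{enumerate}[label={\upshape(B\arabic*)}]
\item $\frac{\mathrm d}{\mathrm dx}f(x,W)=g(x,W)$ where $W$ is smooth, and all jumps of $W$ are admissible.
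\item The graph of $W$ contains the backward orbit of $(x_0,v)$, as long as this orbit stays in $P^+$. In particular $W(x_0^-)=v$.
\item $f(\alpha,W(\alpha^+))=G_\alpha(k,W(\alpha^+))$.
\item Either $|k|=M$, or $\alpha=a$ and $Z(u_a-k)<\infty$ on $\oi{0,+\infty}$.
\item $Z(u_o-W)<\infty$ on $\oi{\alpha,x_0}$.
\end{enumerate}
A \emph{right branch} at a point of $P^-$ is defined symmetrically.
\end{definition}

\begin{proposition}\label{prop:branch}
Almost every point of $P^+$ has a left branch, and almost every point of $P^-$ has a right branch.
\end{proposition}

\begin{proof}
The change $x\to-x$, $f\to-f$ preserves the assumptions, so it is enough to consider left branches. Let $\Phi_t$ be the local flow of $V$. If a smooth curve is transversal to $V$, then $(t,z)\mapsto\Phi_t(z)$, with $z$ on the curve, is a local diffeomorphism. Consequently:
\begin{equation}\label{eq:null}
\parbox{0.85\textwidth}{the orbits through a subset of a transversal curve fill a null set if and only if this subset has zero length.}
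\end{equation}
The folds lie on countably many smooth graphs $u=w(x)$. Along them $V$ is vertical, hence transversal except at rest points, and
\begin{equation}\label{eq:fold}
\frac{\mathrm d}{\mathrm dx}f(x,w(x))=\partial_xf(x,w(x)).
\end{equation}

\smallskip\noindent\textbf{Step 1: the orbits to be discarded.}
Let $\cN_0$ be the union of the following orbits:
\begin{enumerate}[label=(\arabic*)]
\item non constant orbits having a compact arc that meets $\Gamma$ infinitely many times;
\item orbits through a point $(a,k)$ that is sonic or satisfies $Z(u_a-k)=\infty$;
\item orbits through a sonic point of $\overline Q$ with the same abscissa as a degenerate point of $\overline Q$;
\item orbits having a backward half orbit in $P^+$ that does not tend to a repelling node;
\item the exceptional orbits of Lemma~\ref{lem:node}, for the nodes in $Q$;
\item under \textbf{(g)}, orbits through a fold $(x,w)\in Q$ with $x$ resonant.
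\end{enumerate}
We claim that $\cN_0$ is null. For (1), cover the complement of the rest points by countably many relatively compact flow boxes. In each box, the transversal coordinate is a Lipschitz function along $\Gamma$. By the area formula, it takes almost every value finitely many times, and~\eqref{eq:null} applies. For (2), the area formula gives $Z(u_a-k)<\infty$ for a.e.~$k$; the line $x=a$ is transversal to $V$ except at its sonic points, which are countably many. The orbits in (3) and (5) are finitely many, and those in (6) are covered by~\eqref{eq:null}.

Consider (4). Along a backward half orbit in $P^+$, the coordinate $x$ is monotone. Its limit set is thus a connected invariant subset of a vertical line. This set consists of sonic points, so by \textbf{(f)} it is a single rest point. Under \textbf{(g)}, the eigenvalues there are real, for otherwise the orbit would spiral. They are not both negative, and only two orbits issue from each saddle. So (4) consists of finitely many orbits.

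Under \textbf{(g$'$)}, let $A$ be the Borel set of the points whose backward half orbit lies in $P^+$. On $A$ we have $\partial_uf\circ\Phi_{-n}\to0$ pointwise. If $A$ had positive area, the convergence would be uniform on a subset $A'$ of positive area, by Egorov's theorem. Then $\Phi_{-n}(A')\subseteq\{z\in Q\colon0<\partial_uf(z)\le\eta_n\}$ with $\eta_n\to0$, so its area would tend to $0$. This contradicts $\operatorname{div}V\le0$. Hence $A$ is null, and so is $\bigcup_n\Phi_n(A)$. The claim is proved.

Call $(x,w,p)$ a \emph{transversal triple} if $(x,w)\in Q$ is a fold and not a rest point, $(x,p)\in P^+$, and
\[
f(x,p)=f(x,w),\qquad g(x,p)\neq\partial_xf(x,w).
\]
These triples lie on countably many smooth curves $x\mapsto(x,w(x),p(x))$ made of transversal triples. By~\eqref{eq:fold}, along such a curve
\[
\partial_uf(x,p)\,p'=\partial_xf(x,w)-\partial_xf(x,p)\neq h(x,p).
\]
So the graphs of both $p$ and $w$ are transversal to $V$. Define $\cN_{n+1}$ by adding to $\cN_n$ the orbits through $(x,w)$, for all transversal triples with $(x,p)\in\cN_n$. Applying~\eqref{eq:null} to both graphs, we see by induction that each $\cN_n$ is null. Their union $\cN$ is a null union of orbits, and
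\begin{equation}\label{eq:closed}
(x,w,p)\text{ transversal},\quad(x,w)\notin\cN\quad\Longrightarrow\quad(x,p)\notin\cN .
\end{equation}

\smallskip\noindent\textbf{Step 2: the construction.}
Start from a point of $P^+\setminus\cN$ and follow its backward orbit as long as it stays in $P^+$. This arc is the graph of a smooth solution $W$ to the equation in (B1). It has finite length and a left endpoint $(x_1,w)$. There are three cases.

\emph{The arc leaves $Q$.} Then $|w|=M$ or $x_1=a$. We stop, with $\alpha=x_1$ and $k=w$. Property (B3) is clear, and (B4) follows from (2).

\emph{The arc reaches a sonic point of $Q$ in finite time.} This is not a rest point. By (3), all critical points of $f(x_1,\cdot)$ in $[-M,M]$ are non degenerate. Along the orbit, $\partial_uf$ vanishes at $(x_1,w)$, has non zero derivative $h\,\partial^2_{uu}f$ there, and is positive just afterwards. Thus $h\,\partial^2_{uu}f>0$ at $(x_1,w)$.

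Suppose that $\partial^2_{uu}f>0$ and $h>0$. Let $p\in[-M,w[$ be the smallest number such that $f(x_1,\cdot)\ge f(x_1,w)$ on $[p,w]$. If $p=-M$ we stop, with $\alpha=x_1$ and $k=-M$; then (B3) and (B4) hold. Otherwise $f(x_1,p)=f(x_1,w)$, and the jump with left state $p$ and right state $w$ is admissible. By its definition, $p$ is not a strict local extremum of $f(x_1,\cdot)$, so $\partial_uf(x_1,p)>0$.

The triple $(x_1,w,p)$ is transversal. Under \textbf{(g)} this follows from (6) and~\eqref{eq:R1}, while under \textbf{(g$'$)} we have $g(x_1,p)\ge g(x_1,w)>\partial_xf(x_1,w)$. By~\eqref{eq:closed}, we can restart from $(x_1,p)\in P^+\setminus\cN$.

If $\partial^2_{uu}f<0$ and $h<0$, we argue in the same way with the largest $p\in\,]w,M]$ such that $f(x_1,\cdot)\le f(x_1,w)$ on $[w,p]$.

\emph{The backward half orbit stays in $P^+$.} By (4), $(x_1,w)$ is a repelling node, and it lies in $Q$. Near it, the Morse lemma with a parameter gives a smooth involution $(x,q)\mapsto(x,\hat q)$ that exchanges $P^-$ and $P^+$, with $f(x,\hat q)=f(x,q)$. For $(x,q)\in P^-$, the jump with left state $\hat q$ and right state $q$ is admissible.

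In the coordinates of \S~\ref{sec:node}, consider the open set where $-\eta<\xi<0$ and $|\zeta|<\eta|\xi|$. For small $\eta$, it is backward invariant and contained in $P^-$. Choose in it a point $(x_2,q)$ such that neither $(x_2,q)$ nor $(x_2,\hat q)$ belongs to $\cN$. On $\oi{x_2,x_1}$, define $W$ by the backward orbit of $(x_2,q)$, which tends to the node. Then restart from $(x_2,\hat q)\in P^+\setminus\cN$.

\smallskip\noindent\textbf{Step 3: the construction stops.}
Suppose not. The nodes in $Q$ are finitely many, and each is passed at most once. So $W$ eventually jumps only at folds $(x_n,w_n)$, to states $p_n$, with $x_n\downarrow\bar x$. The function $F(x)=f(x,W(x))$ is Lipschitz, and has a limit $\bar F$ at $\bar x$. The cluster values of $W$ at $\bar x$ are roots of $f(\bar x,\cdot)=\bar F$ in $[-M,M]$, and by \textbf{(f)} these roots are finitely many.

Let $y$ lie strictly between two consecutive roots. Near $\bar x$, the difference $f(x,y)-F(x)$ has a strict constant sign. Hence $W$ does not take the value $y$, and this sign fixes the direction of any admissible jump across $y$. So $W$ crosses $y$ at most once near $\bar x$. It follows that $W$ has a limit $\bar w$ at $\bar x$.

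By Rolle's theorem, $\partial^2_{uu}f(x_n,\cdot)$ vanishes between $w_n$ and $p_n$. Thus $(\bar x,\bar w)$ is degenerate. It is therefore not a rest point, that is, $h(\bar x,\bar w)\neq0$. By \textbf{(f)}, we can choose $B=\oi{\bar x,\bar x+\delta}\times[\bar w-\eta,\bar w+\eta]$ so that:
\begin{itemize}
\item $B$ contains the graph of $W$ over $\oi{\bar x,\bar x+\delta}$ and no degenerate point;
\item the horizontal sides of $B$ contain no sonic point;
\item $g(x,p)-\partial_xf(x,q)$ has a strict constant sign for $(x,p),(x,q)\in B$.
\end{itemize}
The sonic points of $B$ then form finitely many smooth graphs $u=\omega_j(x)$ over $\oi{\bar x,\bar x+\delta}$. By~\eqref{eq:fold}, each function $F(x)-f(x,\omega_j(x))$ is strictly monotone. But every $x_n$ close to $\bar x$ is a zero of one of these functions, a contradiction.

\smallskip
We have obtained (B1)--(B4), and the graph of $W$ consists of finitely many arcs of orbits outside $\cN$. By (1) and (5), each arc meets $\Gamma$ finitely many times. Along an arc, $u_o-W$ cannot change sign without such a meeting. This gives (B5).
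\end{proof}

\subsection{Convergence of the flux}

Call $(x_0,c)\in\oi{a,b}\times\R$ \emph{regular} if every root $v\in[-M,M]$ of $f(x_0,v)=c$ is such that $(x_0,v)$ lies in $P^+\cup P^-$ and has a branch. By \textbf{(f)}, the sonic points form a null set. Outside this set, the smooth map $(x,v)\mapsto(x,f(x,v))$ is a local diffeomorphism. So Proposition~\ref{prop:branch} implies that a.e.~$(x_0,c)$ is regular, and that $(x_0,f(x_0,v))$ is regular for a.e.~$(x_0,v)\in Q$.

\begin{lemma}\label{lem:key}
Let $(x_0,c)$ be regular. There are $t_1\ge0$ and $\varepsilon\in\{-1,1\}$ such that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\varepsilon\,\big(f(x_0,u(t,x_0))-c\big)\ge0$ whenever $t\ge t_1$ and $u(t)$ is continuous at $x_0$;
\item each root $v\in[-M,M]$ of $f(x_0,v)=c$ has a branch $W$ with $\sup_{t\ge t_1}Z(u(t)-W)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1<\dots<v_m$ be the roots. If there are none, the claim is obvious. Otherwise, fix a branch for each of them, and set $v_0=-M$, $v_{m+1}=M$. For $j=0,\dots,m$, let $\varepsilon_j$ be the sign of $f(x_0,\cdot)-c$ on $I_j=\oi{v_j,v_{j+1}}$. The roots are simple, so these signs alternate. Define
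\[
(l_j,r_j)=(v_j,v_{j+1})\ \text{ if }\varepsilon_j=1,\qquad
(l_j,r_j)=(v_{j+1},v_j)\ \text{ if }\varepsilon_j=-1 .
\]
Then $G_{x_0}(l_j,r_j)=c$. Moreover, $l_j$ is either $\pm M$ or a root with a left branch, and $r_j$ is either $\pm M$ or a root with a right branch.

Let $W_j$ be the left branch of $l_j$ followed by the right branch of $r_j$. If $l_j$ or $r_j$ equals $\pm M$, the domain of $W_j$ ends at $x_0$ on that side, and we take $l_j$ or $r_j$ as boundary value there. By (B1), (B3) and $G_{x_0}(l_j,r_j)=c$, the function $W_j$ is a time independent solution on its domain, with constant boundary data.

The restriction of $u$ to this domain is a solution too. Its boundary datum is $u_a$ or $u_b$ at an endpoint of $\oi{a,b}$, and is the trace of $u$ at an interior point. By (B4) and the choice of $M$, the differences of the boundary data of $u$ and $W_j$ change sign finitely many times. Apply Lemma~\ref{lem:sturm} on the finitely many time intervals on which these signs are constant, starting from (B5). We find a time $t_0$ after which the signs are constant, say $\sigma_j$ and $\sigma_j'$, and
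\[
Z_j(t)=Z\big(\sigma_j,\,u(t)-W_j,\,\sigma'_j\big)
\]
is finite and non increasing. At the far end of a branch, we use the same sign for both of the $W_j$ that contain this branch. Each $Z_j$ is constant after some time $t_1\geq t_0$, and (ii) follows.

For $i=1,\dots,m$, let $n_i(t)$ be the number of sign changes of $u(t)-W$ on the branch $W$ of $v_i$, including the boundary sign at its far end. Set $n_0=n_{m+1}=0$. Let $t\ge t_1$ be such that $u(t)$ is continuous at $x_0$, with $y=u(t,x_0)$ not a root. Immediately to the left of $x_0$, the function $u(t)-W_j$, extended by its boundary signs, has the sign of $y-l_j$. Immediately to the right, it has the sign of $y-r_j$. These two signs differ exactly when $y\in I_j$. Therefore
\[
Z_j(t)=n_j(t)+n_{j+1}(t)+\mathbf 1_{I_j}(y).
\]
Multiply by $\varepsilon_j$ and sum over $j$. As $\varepsilon_{i-1}+\varepsilon_i=0$, all the $n_i$ cancel, and we obtain
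\begin{equation}\label{eq:identity}
\sum_{j=0}^m\varepsilon_j\,Z_j(t)=\sum_{j=0}^m\varepsilon_j\,\mathbf 1_{I_j}(y)=\sgn\big(f(x_0,u(t,x_0))-c\big).
\end{equation}
The left hand side does not depend on $t\ge t_1$, which proves (i).
\end{proof}

\begin{corollary}\label{cor:flux}
As $t\to+\infty$, the flux $f(\cdot,u(t))$ converges in $\Lp1(\oi{a,b})$ to a function $F$.
\end{corollary}

\begin{proof}
Let $t_n\to+\infty$. For a.e.~$x_0$, all the $u(t_n)$ are continuous at $x_0$, and $(x_0,c)$ is regular for a.e.~$c$. By Lemma~\ref{lem:key}~(i), no such $c$ lies strictly between the lower and upper limits of $f(x_0,u(t_n,x_0))$. So $f(\cdot,u(t_n))$ converges a.e., hence in $\Lp1$. Interlacing two sequences shows that the limit does not depend on $(t_n)$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Every sequence $t_n\to+\infty$ has a subsequence along which $u(t_n)$ converges in $\Lp1(\oi{a,b})$.
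\end{lemma}

\begin{proof}
Choose a countable dense set of points $z=(x_0,v)\in Q$ with $(x_0,f(x_0,v))$ regular. For each of them, let $W_z\colon J_z\to\R$ be the branch given by Lemma~\ref{lem:key}~(ii).

For every $x\in\oi{a,b}$, the values $W_z(x)$ with $x\in J_z$ are dense in $[-M,M]$. Indeed, let $(x,y)\in P^\pm$, and let $z'$ be its image under the flow for a short positive time. If $z$ is close to $z'$, its backward orbit stays in $P^\pm$ until it crosses the vertical line through $x$, close to $y$. By (B2), this crossing point is $(x,W_z(x))$. It remains to recall that the non sonic points are dense in each vertical line.

For each $z$ and large $n$, the interval $J_z$ splits into a bounded number of subintervals on which $u(t_n)-W_z$ has a constant weak sign. By a diagonal argument, we may assume that for every $z$ the endpoints of these subintervals converge and the signs are eventually independent of $n$. Then, for a.e.~$x$, no $W_z(x)$ lies strictly between the lower and upper limits of $u(t_n,x)$. So $u(t_n)$ converges a.e., hence in $\Lp1$.
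\end{proof}

\section{Proofs of Theorem~\ref{thm:main}, Proposition~\ref{prop:generic} and Theorem~\ref{thm:node}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compact}, it suffices to show that the limit points of $u(t)$ are stationary solutions and that there is only one of them.

Let $u(t_n)\to U$ in $\Lp1$, with $t_n\to+\infty$. By~\eqref{eq:L1} and \textbf{(D)}, the translates $u(t_n+\cdot)$ converge in $\Ck0([0,T];\Lp1)$ for every $T$. Their limit $v$ is an MV--solution with data $U$, $u_a^\infty$, $u_b^\infty$. By Corollary~\ref{cor:flux}, $f(x,v(t,x))=F(x)$. Hence, in the sense of distributions,
\[
\partial_tv+F'=g(x,v).
\]
Averaging in time shows that $F'\in\Lp\infty$, and then $\partial_tv\in\Lp\infty$. For a.e.~$x$, the function $v(\cdot,x)$ is thus continuous. It takes its values in the finite set of the roots of $f(x,\cdot)=F(x)$ in $[-M,M]$, so it is constant. Therefore $v(t)=U$ for all $t$, the function $U$ is a stationary solution, and
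\begin{equation}\label{eq:limit}
f(x,U(x))=F(x),\qquad g(x,U(x))=F'(x)\qquad\text{for a.e. }x .
\end{equation}

\smallskip\noindent\textbf{Case (ii).} Apply~\eqref{eq:L1} with $\kappa=0$ to $u(t+\cdot)$ and $u(t_n+\cdot)$, and let $n\to\infty$. For all $t,\tau\geq0$ we get
\[
\norma{u(t+\tau)-U}_{\Lp1}\le\norma{u(t)-U}_{\Lp1}+L\int_t^{+\infty}\big(|u_a-u_a^\infty|+|u_b-u_b^\infty|\big)\dd s .
\]
The right hand side tends to $0$ along $t=t_n$. So $u(t)\to U$.

\smallskip\noindent\textbf{Case (i).} We use repeatedly that two Lipschitz functions have the same derivative a.e.~on the set where they agree. Let $u=w(x)$ be a graph of folds. By~\eqref{eq:fold} and~\eqref{eq:limit}, $g(x,w)=\partial_xf(x,w)$ a.e.~on $\{U=w\}$. There are finitely many rest points in $\overline Q$, so this set is null. Hence $(x,U(x))$ is non sonic for a.e.~$x$.

Suppose that two limit points $U_1,U_2$ differ on a set of positive measure. Near non sonic points, $(x,v)\mapsto(x,f(x,v))$ has a smooth inverse, and countably many such inverses suffice. So there are Lipschitz functions $p$, $q$ and a set $E$ of positive measure such that, on $E$, the states $U_1=p$ and $U_2=q$ are distinct and non sonic. By~\eqref{eq:limit},
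\[
f(x,p)=f(x,q)=F,\qquad g(x,p)=g(x,q)=F'\qquad\text{a.e.~on }E .
\]
Differentiating the first relation gives $p'=(h/\partial_uf)(x,p)$ and $q'=(h/\partial_uf)(x,q)$ a.e.~on $E$. Differentiating $g(x,p)=g(x,q)$ then gives $\mathcal Dg(x,p)=\mathcal Dg(x,q)$. Thus a.e.~$x\in E$ is resonant, contrary to \textbf{(g)}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Write $h_\mu$ and $V_\mu$ for the objects associated with $g_\mu$. The sonic points of $S$ that are degenerate or lie on $x\in\{a,b\}$ are countably many. Each of them is a rest point only for $\mu$ in a plane.

The other sonic points lie on countably many graphs of folds $u=w(x)$. Set $\eta(x)=h_\mu(x,w(x))$. Since $\partial^2_{xu}f=-w'\,\partial^2_{uu}f$ along the graph, we have $\det DV_\mu=-\eta'\,\partial^2_{uu}f$ and $\operatorname{tr}DV_\mu=\partial_ug_\mu$. A rest point with a zero or a double eigenvalue therefore solves
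\[
\eta=\eta'=0\qquad\text{or}\qquad\eta=(\partial_ug_\mu)^2+4\,\eta'\,\partial^2_{uu}f=0 .
\]
Each system determines $(\mu_0,\mu_1)$ as a smooth function of $(x,\mu_2)$. So it has a solution only for $\mu$ in a null set.

We turn to the resonant points. The set of the $(\mu,x)$ with $x$ resonant is $\sigma$-compact, so Fubini's theorem can be used. Consider first~\eqref{eq:R1}. Apart from countably many $x$, the point $(x,q)$ is a fold. The triples $(x,p,q)$ then lie on countably many smooth curves parametrised by $x$ and independent of $\mu$. On each curve, the last equation in~\eqref{eq:R1} has the form $\psi(x)=\mu_0$, with $\psi$ independent of $\mu_0$. Its solutions form a null set for all but countably many $\mu_0$.

For~\eqref{eq:R2}, consider the smooth surface
\[
\Sigma=\big\{(x,p,q)\colon\ p\ne q,\ \ f(x,p)=f(x,q),\ \ \partial_uf(x,p)\,\partial_uf(x,q)\neq0\big\}.
\]
On $\Sigma$, the equation $g_\mu(x,p)=g_\mu(x,q)$ reads $\big(g(x,p)-g(x,q)\big)/(p-q)=-\mu_2$. By Sard's theorem, for a.e.~$\mu_2$ this is a regular level set. It is then a smooth curve $C$, independent of $\mu_0$ and $\mu_1$. If~\eqref{eq:R2} holds at $(x,p,q)$, the vector
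\[
\big(1,\ (h_\mu/\partial_uf)(x,p),\ (h_\mu/\partial_uf)(x,q)\big)
\]
annihilates the differentials of $f(x,p)-f(x,q)$ and of $g_\mu(x,p)-g_\mu(x,q)$. So it is tangent to $C$. The triple thus lies on one of the countably many arcs of $C$ that are graphs over $x$, and on this arc $\frac{\mathrm d}{\mathrm dx}f(x,p(x))=g_\mu(x,p(x))$ at the given $x$. This equation is again of the form $\psi(x)=\mu_0$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:node}]
We use the notation of \S~\ref{sec:node}, with the node at the origin. For small $|\xi|$, consider the surface
\begin{equation}\label{eq:surface}
\zeta=|\xi|^\rho\,\theta\big(t-\lambda_1^{-1}\log|\xi|\big),
\end{equation}
with $\zeta=0$ at $\xi=0$. It is invariant under $\dot t=1$, $\dot\xi=\lambda_1\xi$, $\dot\zeta=\lambda_2\zeta$, since $\zeta/|\xi|^\rho$ and $t-\lambda_1^{-1}\log|\xi|$ are first integrals. As $\rho>1$, it is of class $\Ck1$, and $\partial_\xi\zeta=O(|\xi|^{\rho-1})$ uniformly in $t$ and $\theta$.

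Hence, for small $\delta$ independent of $\theta$, the map $H$ sends~\eqref{eq:surface} to the graph of a $\Ck1$ function $u_\theta$ over $\R\times[-\delta,\delta]$. This graph is tangent to $(1,V)$, which means that $u_\theta$ is a classical solution to the equation.

Moreover, $u_\theta(t,x)=m_1x+o(x)$ uniformly in $t$ and $\theta$. Take $\pm m_1\delta$ as boundary data at $x=\pm\delta$. By~\eqref{eq:cone}, for small $\delta$, we have $\pm\partial_uf(\pm\delta,\cdot)>0$ between these data and the traces of $u_\theta$. The boundary conditions of Definition~\ref{def:sol} follow.

By~\eqref{eq:surface}, $u_\theta$ determines $\theta$, and time translations of $\theta$ correspond to those of $u_\theta$. A small multiple of $\sin(2\pi t/T)$ then yields a solution with minimal period $T$. For this $\theta$ and non integer $\rho$, the right hand side of~\eqref{eq:surface} is of class $\Ck\rho$ in $\xi$, and $H$ is smooth. So $u_\theta(t)\in\Ck\rho$.
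\end{proof}

\end{document}
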